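# Global solutions of effective quadratic gravity: de Sitter space without symmetry and Bianchi $VII_A$ plane waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum corrections add terms quadratic in the curvature to Einstein's theory. From numerical Bianchi $VII_A$ solutions, de Deus and Müller conjectured that de Sitter space and flat space have basins of attraction in the corrected theory. We prove stronger forms of both statements. For $\Lambda>0$, de Sitter space is nonlinearly stable against small perturbations with no symmetry, provided the scalar and the spin-2 ghost have positive squared masses. For $\Lambda=0$, the Milne universe and every Lukash plane wave that expands in all directions are stable within the full Bianchi $VII_A$ class, and the exact decay rate of the massive modes is obtained. Lukash waves with a contracting direction are unstable. Near Milne the curvature always decays, but isotropisation fails on an open set of data.

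## 1 Introduction

The one-loop effective action for gravity contains the squares of the Ricci scalar and of the Ricci tensor. Stelle [1] showed that these terms add a massive scalar and a massive spin-2 ghost to the graviton. Their role in cosmology has been studied since Starobinsky's work [2]. The ghost carries negative energy, so it is not obvious that any solution is nonlinearly stable.

The stability of de Sitter space in fourth-order gravity was considered by Müller, Schmidt and Starobinsky [3]. Barrow and Hervik [4] found the conditions on the couplings for stability among diagonal Bianchi $I$ and $II$ models; see also [5]. Inhomogeneous solutions were studied through asymptotic series by Starobinsky and Schmidt [6].

In Einstein's theory, stability without symmetry was proved by Friedrich [7] and, with a scalar field, by Ringström [8]. The theory $R+\beta R^2$ reduces to the scalar field case by a conformal transformation [9], but the theory with the ghost does not. For the latter, linear perturbations of inflation grow in the Newtonian gauge [10]. This growth has been read both as a physical instability [11] and as a gauge effect [12]. The nonlinear Cauchy problem is locally well posed [13, 14, 15], and the long-time behaviour of such theories is raised as an open question in [15]. We know of no earlier proof of future stability without symmetry when the ghost is present.

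De Deus and Müller [16] integrated the equations numerically for block-diagonal Bianchi $VII_A$ metrics; see also [17]. They exhibited a solution approaching de Sitter space, one whose curvature tends to zero, and a singular one. They conjectured that the first two behaviours are stable.

We prove this conjecture and go beyond it in two directions. For de Sitter space we remove homogeneity altogether (Theorem 1 and Corollary 1). For $\Lambda=0$ we keep homogeneity and treat the family of Lukash plane waves [18], of which Milne space is an end point. We determine which of them are stable, apart from one borderline case (Theorems 2 and 3). The threshold is the one known for these waves in Einstein's theory with dust [19, 20].

Two techniques are borrowed. The hyperbolic reduction in a parallel frame follows Friedrich [21]. Combining growing high-order energies with ordinary differential equations at low order, by interpolation, is a method used for big bang singularities by Fournodavlos, Rodnianski and Speck [22].

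Section 2 sets up the equations, the Cauchy problem and the exact solutions. Section 3 contains the three theorems and their proofs, and Section 4 the conclusions.

## 2 Theory and Development

The signature is $(-+++)$. Indices $a,b,c,d$ run over $0,\dots,3$ and $i,j,l,m$ over $1,2,3$. We take the vacuum Lagrangian of [16],

$$\mathcal L=\sqrt{-g}\left[-\Lambda+R+\alpha\left(R_{ab}R^{ab}-\tfrac13R^2\right)+\beta R^2\right],\qquad \alpha\beta\neq0,\quad \Lambda=6H^2\ge0 . \tag{1}$$

Its field equations are

$$\begin{aligned}E_{ab}\equiv{}&G_{ab}+\tfrac12\Lambda g_{ab}+\left(\beta-\tfrac{\alpha}{3}\right)\left(2RR_{ab}-\tfrac12R^2g_{ab}+2g_{ab}\Box R-2\nabla_a\nabla_bR\right)\\&+\alpha\left(\Box R_{ab}+\tfrac12g_{ab}\Box R-\nabla_a\nabla_bR+2R_{acbd}R^{cd}-\tfrac12g_{ab}R_{cd}R^{cd}\right)=0 .\end{aligned} \tag{2}$$

Let $r=R-2\Lambda$, let $S$ be the trace-free Ricci tensor, and let $^\circ$ denote the trace-free part. Insert the Weyl decomposition of the curvature in (2). The trace and the trace-free part become

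$$\Box r=m_0^2\,r, \tag{3}$$

$$\Box S_{ab}=(m_2^2+2H^2)S_{ab}+\gamma(\nabla^2r)^\circ_{ab}-2C_{acbd}S^{cd}+2(S^2)^\circ_{ab}+\left(\tfrac13-\tfrac{2\beta}{\alpha}\right)rS_{ab}, \tag{4}$$

where

$$m_0^2=\frac1{6\beta},\qquad m_2^2=2H^2-\frac{1+24\beta H^2}{\alpha},\qquad \gamma=\frac13+\frac{2\beta}{\alpha}. \tag{5}$$

The contracted Bianchi identity is

$$\nabla^aS_{ab}=\tfrac14\nabla_br. \tag{6}$$

**We assume throughout that $m_0^2>0$ and $m_2^2>0$.** This holds in particular when $\alpha<0<\beta$. The non-tachyonic case is also the one intended in [16]. The flat-space masses are quoted there with signs opposite to those that follow from (2), so we state the hypothesis in terms of the masses.

### 2.1 The Cauchy problem

Let $\Sigma$ be either a closed orientable 3-manifold with a fixed global frame $Z_\mu$, or a connected 3-dimensional Lie group with a left-invariant frame $Z_\mu$. The norm $C^m$ is the supremum of all $Z$-derivatives of order at most $m$. No decay at spatial infinity is required.

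Write $g=-dt^2+h(t)$. *Initial data* are the values of $h,\partial_th,\partial_t^2h,\partial_t^3h$ on one slice, subject to the four constraints $E_{0a}=0$. We require them to be smooth, with each derivative bounded and with $h$ uniformly positive.

Let $e_0=\partial_t$. Let $e_i=e_i^\mu Z_\mu$ be the orthonormal frame obtained from $Z_\mu$ by the Gram–Schmidt process on the initial slice and then parallel transported along $e_0$. Put

$$k_{ij}=g(\nabla_ie_0,e_j),\qquad \theta=k_{ii},\qquad \kappa_{ij}=k_{ij}-H\delta_{ij},\qquad \omega_{ijl}=g(\nabla_ie_l,e_j).$$

The structure equations give

$$\partial_te_i^\mu=-k_{ij}e_j^\mu,\qquad \partial_tk_{ij}=-k_{im}k_{mj}-R_{0i0j},\qquad \partial_t\omega_{ijl}=-k_{im}\omega_{mjl}+R_{0ijl}. \tag{7}$$

With $D$ the connection of $h$, the Gauss and Codazzi equations give

$$\begin{gathered}R_{ijlm}={}^3\!R_{ijlm}+k_{il}k_{jm}-k_{im}k_{jl},\qquad R_{0ijl}=D_lk_{ji}-D_jk_{li},\\ R_{0i0j}=R_{mimj}-R_{ij},\qquad (\nabla_0k)_{ij}+\theta k_{ij}=R_{ij}-{}^3\!R_{ij}.\end{gathered} \tag{8}$$

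Collect the frame components

$$U=(e_i^\mu,\ \omega,\ \kappa,\ C_{abcd},\ r,\ \nabla r,\ \nabla^2r,\ S,\ \nabla S).$$

For every solution of (2), $U$ satisfies a symmetric hyperbolic system

$$\partial_tU=\mathsf A^ie_i^\mu Z_\mu U+\mathsf BU+Q(U). \tag{9}$$

Here $\mathsf A^i$ and $\mathsf B$ are constant matrices, the $\mathsf A^i$ are symmetric, and $Q$ is a polynomial without constant or linear terms. The system has three blocks.

- Equations (7) and $\partial_tr=\nabla_0r$ contain no spatial derivatives of $U$.
- The Bianchi identity expresses $\nabla^aC_{abcd}$ linearly in $\nabla S$ and $\nabla r$. For the electric and magnetic parts of the Weyl tensor, its evolution part has the symmetric principal part $(\partial_t\mathrm E-\operatorname{curl}\mathrm B,\ \partial_t\mathrm B+\operatorname{curl}\mathrm E)$, as in [21].
- For $T=S$ and $T=\nabla r$, the tensor $\Box T$ is a polynomial in $U$, by (4) and by $\Box\nabla_ar=m_0^2\nabla_ar+R_a{}^b\nabla_br$. With $\Pi=\nabla T$ we have the symmetric system $\nabla_0T=\Pi_0$, $\ \nabla_0\Pi_0-\nabla_i\Pi_i=-\Box T$, $\ \nabla_0\Pi_i-\nabla_i\Pi_0=\mathrm{Riem}*T$.

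There is no constant term because $R_{0i0j}=-H^2\delta_{ij}$ at $U=0$.

For each $x\in\Sigma$ choose a cutoff $\chi_x$ equal to 1 on a ball of small fixed radius about $x$, supported in the doubled ball, with derivative bounds independent of $x$. Balls and volumes refer to the metric in which $Z_\mu$ is orthonormal. Define

$$\|U\|_s^2=\sup_{x\in\Sigma}\ \sum_{|I|\le s}\int\chi_x^2\,|Z^IU|^2 .$$

Then $C^{-1}\|U\|_{C^{s-2}}\le\|U\|_s\le C\|U\|_{C^s}$.

**Lemma 1.**

*(a) Initial data determine a unique solution of (2) on a slab $[0,T)\times\Sigma$. It extends beyond a finite $T$ if $\|U\|_{C^1}$ stays bounded.*

*(b) With $K=|\mathsf B|$, which does not depend on $s$,*

$$\|U(t)\|_s\le\|U(0)\|_s\exp\Big(Kt+C_s\int_0^t\|U\|_{C^1}\,dt'\Big). \tag{10}$$

*The constant $C_s$ depends on the solution only through an upper bound for $\|U\|_{C^0}$.*

*(c) Let $s\ge3$. If a solution exists on $[0,T]$, so do all solutions initially close to it in $\|\cdot\|_s$, and they remain close in this norm.*

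*Proof.* We begin with (b). Apply $Z^I$, $|I|\le s$, to (9). The matrix $\mathsf B$ commutes with $Z^I$. By Moser's inequalities [23], the terms $[Z^I,e_i^\mu Z_\mu]U$ and $Z^IQ(U)$ are bounded in $L^2(\operatorname{supp}\chi_x)$ by $C_s\|U\|_{C^1}\|U\|_s$. Here it matters that $e_i^\mu$ is itself a component of $U$.

Multiply by $\chi_x^2Z^IU$ and integrate the principal term by parts. Every term so produced contains $e_i^\mu$ or one derivative of it. The local energy $\mathcal I_x=\sum_I\int\chi_x^2|Z^IU|^2$ therefore obeys

$$\dot{\mathcal I}_x\le2K\,\mathcal I_x+C_s\|U\|_{C^1}\|U\|_s^2 .$$

Multiply by $e^{-2Kt}$, integrate, take the supremum over $x$, and apply Grönwall's inequality. This gives (10).

Local existence in (a) follows the method of Noakes [13, 14]. We give the argument because those references take $\Lambda=0$. The fourth time derivative $\psi=\partial_t^4h$ enters $E_{ij}$ as

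$$-\tfrac\alpha2\left(\psi-\tfrac13h\operatorname{tr}\psi\right)-2\beta\, h\operatorname{tr}\psi .$$

So $E_{ij}=0$ determines all time derivatives of $h$ at $t=0$. Let $\tilde g$ be a smooth metric with this Taylor series and bounded derivatives. By the constraints and $\nabla^aE_{ab}=0$, the tensor $E(\tilde g)$ vanishes to infinite order at $t=0$.

Regard $g,r,S$ as independent. With the data of $\tilde g$, solve (3), (4) and

$$R_{ab}-\nabla_{(a}F_{b)}=S_{ab}+\tfrac14(2\Lambda+r)g_{ab},\qquad F^a=g^{bc}(\Gamma^a_{bc}-\tilde\Gamma^a_{bc}).$$

After one differentiation of the equations for $g$ and $r$, this is a diagonal quasilinear wave system for $(g,\partial g,r,\partial r,S)$. It has a solution with bounded derivatives on a slab. The trace of (4) shows that $S$ stays trace-free.

Put $\Xi_b=\nabla^aS_{ab}-\frac14\nabla_br$. The Bianchi identity gives $\Box F_b+R_b{}^aF_a=-2\Xi_b$. In terms of $\Delta_LS_{ab}=\Box S_{ab}+2R_{acbd}S^{cd}-2R_{(a}{}^cS_{b)c}$, equation (4) reads

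$$\Delta_LS+2(S^2)^\circ+\big(\gamma(2\Lambda+r)+\alpha^{-1}\big)S-\gamma(\nabla^2r)^\circ=S*\nabla F .$$

Take the divergence, using

$$\nabla^a\Delta_LS_{ab}=\Box\nabla^aS_{ab}-R_b{}^c\nabla^aS_{ac}+S^{cd}(\nabla_bR_{cd}-2\nabla_cR_{db}).$$

The terms free of $\Xi$ and $F$ add up to $\frac14[(1-3\gamma)m_0^2+\alpha^{-1}]\nabla_br$, which vanishes by (5). Thus $\Box\Xi$ is linear and homogeneous in $\Xi,\nabla F,\nabla^2F$. It follows that $(F,\nabla F,\Xi)$ solves a linear homogeneous wave system. Its data vanish, because the solution agrees with that of $\tilde g$ to infinite order at $t=0$. Hence $F=0$ and $g$ solves (2). We pass to Gaussian coordinates on a thinner slab.

Uniqueness follows from uniqueness for (9). If $\|U\|_{C^1}$ is bounded on $[0,T)$, then (10) bounds all derivatives, and the first equation in (7) keeps the frame nondegenerate. The solution therefore induces initial data at $t=T$ and can be continued.

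Finally, (c) is the standard estimate for the difference of two solutions of a symmetric hyperbolic system [23], combined with (a). ∎

We will also use the following observation. Suppose a solution exists for all later times and $k\ge0$ for large $t$. Then it is future causally geodesically complete. Indeed, along a causal geodesic with affine parameter $s$ and spatial velocity $\xi$, we have $d^2t/ds^2=-k(\xi,\xi)$ and $|\xi|_h\le dt/ds$. Thus $dt/ds$ is bounded, and on a bounded range of $s$ the geodesic and its tangent stay in a compact set.

### 2.2 The Bianchi $VII_A$ equations

The Lie algebra of type $VII_A$, $A>0$, is

$$[Z_1,Z_2]=-AZ_2-Z_3,\qquad [Z_1,Z_3]=Z_2-AZ_3,\qquad [Z_2,Z_3]=0 .$$

For left-invariant data, $U$ depends only on $t$ and (9) is an ordinary differential equation. We allow all six components of $h$.

In this subsection and in Sections 3.2 and 3.3, we rotate the frame so that $e_B$, $B=2,3$, span the abelian ideal and $g(\nabla_0e_2,e_3)=0$. Then $\nabla_0e_B=k_{1B}e_1$, and

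$$[e_0,e_1]=-k_{11}e_1-2k_{1B}e_B,\qquad [e_0,e_B]=-k_{BC}e_C,\qquad [e_1,e_B]=-M_{BC}e_C .$$

For $t>0$ write

$$tk=\begin{pmatrix}q&v^T\\ v&pI+\sigma\end{pmatrix},\qquad tM=bI+nJ+z . \tag{11}$$

Here $J$ is the rotation by $\pi/2$, and $\sigma,z$ are symmetric and trace-free. We identify such matrices with complex numbers, so that left multiplication by $J$ is multiplication by $i$ and $|z|^2=\frac12\operatorname{tr}z^2$. The eigenvalues of $M$ are proportional to $A\pm i$. With suitable orientations,

$$b>0,\qquad n=\sqrt{b^2/A^2+|z|^2}.$$

The Jacobi identity gives $\dot M=-k_{11}M+[M,(k_{BC})]$. The spatial Ricci tensor is

$$t^2\,{}^3\!R_{11}=-2b^2-2|z|^2,\qquad {}^3\!R_{1B}=0,\qquad t^2({}^3\!R_{BC})=-2b^2I-2(b+in)z .$$

Let a prime denote $d/d\tau$, where $\tau=\ln t$. Together with the last equation in (8), these formulas give

$$\begin{aligned}q'&=(1-q-2p)q+2b^2+2|z|^2-2|v|^2+t^2R_{11},\\ (pI+\sigma)'&=(1-q-2p)(pI+\sigma)+2b^2I+2(b+in)z+2vv^T+t^2(R_{BC}),\\ v'&=(1-3p-\sigma)v+t^2(R_{1B}),\\ b'&=(1-q)b,\qquad z'=(1-q)z+2in\sigma .\end{aligned} \tag{12}$$

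In the equation for $v$, $\sigma$ acts as a matrix.

### 2.3 Exact solutions

Any metric with $R_{ab}=\frac12\Lambda g_{ab}$ solves (3) and (4). For $\Lambda>0$ this includes de Sitter space, $h=a(t)^2h_0$, with

$$a=H^{-1}\cosh Ht,\qquad a=e^{Ht},\qquad a=H^{-1}\sinh Ht\quad(t>0), \tag{13}$$

where $h_0$ has curvature $1$, $0$, $-1$ respectively. The slices can be taken to be $SU(2)$, $\mathbb R^3$ and the group $VII_A$, or closed orientable space forms. In each case $e_i^\mu$, $\omega$ and $\kappa$ tend to zero with all derivatives, and the other components of $U$ vanish. So $U(t)\to0$ in every $C^m$.

For $\Lambda=0$ there are the Lukash plane waves [18], with parameter $0<\ell\le1$:

$$q=1,\qquad p=b=\ell,\qquad v=0,\qquad \sigma=z=z_0e^{2in\tau},\qquad |z_0|^2=\ell(1-\ell). \tag{14}$$

They solve (12) with $R_{ij}=0$. By (8), $G_{0B}=0$, and $G_{00}$ and $G_{01}$ are proportional to $\ell(1-\ell)-|z_0|^2=0$. The case $\ell=1$ is Milne space. The eigenvalues of $tk$ are $1$ and $\ell\pm\sqrt{\ell(1-\ell)}$, so the wave expands in all directions exactly when $\ell>\frac12$.

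Let $\mathcal O_\ell$ be the circle of values of $(tk,tM)$ described by (14). It is a point when $\ell=1$. We measure the distance of a solution from the wave by

$$d(t)=\operatorname{dist}\big((tk,tM),\mathcal O_\ell\big)+tX(t),\qquad X=|\mathrm{Ric}|+|\nabla_0\mathrm{Ric}|. \tag{15}$$

Norms of tensors are Euclidean norms of their orthonormal components. Unlike the decay of curvature used as the criterion in [16], this distance controls the shear relative to the expansion.

## 3 Global Solutions

### 3.1 Asymptotically de Sitter Solutions

Let $\Lambda>0$ and put

$$\lambda_*=\min_{m\in\{m_0,m_2\}}\left(\tfrac32H-\operatorname{Re}\sqrt{\tfrac94H^2-m^2}\right),\qquad 0<\lambda_*\le\tfrac32H .$$

**Theorem 1.** *There are an integer $N=N(\alpha,\beta,\Lambda)$ and constants $\varepsilon_0,C>0$, depending also on $(\Sigma,Z_\mu)$, with the following property. If initial data satisfy $\varepsilon:=\|U(0)\|_{C^N}\le\varepsilon_0$, then:*

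1. *The solution exists on $[0,\infty)\times\Sigma$, satisfies $\|U(t)\|_{C^2}\le C\varepsilon$, and is future causally geodesically complete.*
2. *The metric $e^{-2Ht}h(t)$ converges in every $C^m$ to a Riemannian metric.*
3. *For every $m$ and every $\mu<\lambda_*$, the frame components satisfy*

$$\|k_{ij}-H\delta_{ij}\|_{C^m}+\|R_{abcd}-H^2(g_{ac}g_{bd}-g_{ad}g_{bc})\|_{C^m}=O(e^{-\mu t}).$$

*Proof.* **Step 1: a damped system.** Put $\rho=S_{00}$ and $\phi_i=S_{0i}$, and write $S_{ij}=\pi_{ij}+\frac13\rho\,\delta_{ij}$ with $\pi$ trace-free. Consider the following part of $U$:

$$V=(r,\ \dot r,\ \pi,\ \dot\pi,\ \rho,\ \phi,\ \kappa,\ e_i^\mu,\ \omega).$$

The rest of $U$ can be recovered from $V$. Equation (3) gives $\ddot r$, equation (6) gives $\dot\rho$ and $\dot\phi$, and (8) gives the Weyl tensor, since ${}^3\mathrm{Riem}=e(\omega)+\omega*\omega$. Hence $U$ is a polynomial in $V,ZV,Z^2V$ without constant term.

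Write $\simeq$ for equality up to a polynomial in $V,ZV,Z^2V$ with no constant or linear term. Every spatial derivative $e_i(V)=e_i^\mu Z_\mu V$ is such a polynomial. To find the linear terms we may therefore drop spatial derivatives and use $\nabla_ie_0=He_i$ and $\nabla_ie_j=H\delta_{ij}e_0$. This gives

$$\nabla_iS_{00}\simeq-2H\phi_i,\qquad \nabla_iS_{0j}\simeq-H(S_{ij}+\rho\delta_{ij}),\qquad \nabla_iS_{jl}\simeq-H(\delta_{ij}\phi_l+\delta_{il}\phi_j),$$

and consequently

$$\Box S_{jl}\simeq-\ddot S_{jl}-3H\dot S_{jl}+2H^2(S_{jl}+\rho\delta_{jl}).$$

Also $(\nabla^2r)_{ij}\simeq-H\dot r\,\delta_{ij}$ is a pure trace.

Now use (3), the spatial trace-free part of (4), the identity (6), and (7)–(8). We obtain

$$\begin{gathered}\ddot r+3H\dot r+m_0^2r\simeq0,\qquad \ddot\pi+3H\dot\pi+m_2^2\pi\simeq0,\\ \dot\rho+4H\rho\simeq-\tfrac14\dot r,\qquad \dot\phi+4H\phi\simeq0,\\ \dot\kappa_{ij}+3H\kappa_{ij}+H\kappa_{ll}\delta_{ij}\simeq\pi_{ij}+\left(\tfrac13\rho+\tfrac14r\right)\delta_{ij},\\ \dot e_i^\mu+He_i^\mu\simeq0,\qquad \dot\omega+H\omega\simeq0 .\end{gathered} \tag{16}$$

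Note that $\rho$ and $\phi$ are controlled by the Bianchi identity rather than by their wave equations.

System (16) has the form $\dot V=LV+\mathcal N$, with $\mathcal N\simeq0$ and $L$ a constant block triangular matrix. The eigenvalues of $L$ are $-H,-3H,-4H,-6H$ and the roots of $s^2+3Hs+m_0^2$ and $s^2+3Hs+m_2^2$. With $\lambda=\frac12\min(H,\lambda_*)$ we therefore have $|e^{tL}|\le Ce^{-\lambda t}$ for $t\ge0$.

This system loses two derivatives. We recover them from (10).

**Step 2: global existence.** Choose $N>6$ so large that $\vartheta=4/(N-2)$ satisfies

$$\vartheta(K+\lambda)\le\lambda/4 .$$

This is possible because $K$ does not depend on $N$. Suppose that on $[0,T)$

$$\|U(t)\|_{C^2}\le\varepsilon^{3/4}e^{-3\lambda t/4}. \tag{17}$$

For $\varepsilon<1$ this holds when $T$ is small. The constants below do not depend on $T$ or $\varepsilon$.

By (17), the integral in (10) is bounded. Hence

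$$\|V(t)\|_{C^{N-2}}\le C\|U(t)\|_N\le C\varepsilon e^{Kt}.$$

Again by (17), $|\mathcal N|\le C\varepsilon^{3/2}e^{-3\lambda t/2}$. Duhamel's formula at each point of $\Sigma$ gives

$$\|V(t)\|_{C^0}\le C\varepsilon e^{-\lambda t}+C\varepsilon^{3/2}\int_0^te^{-\lambda(t-t')}e^{-3\lambda t'/2}\,dt'\le C\varepsilon e^{-\lambda t}.$$

Interpolating between these two bounds,

$$\|V\|_{C^4}\le C\|V\|_{C^0}^{1-\vartheta}\|V\|_{C^{N-2}}^{\vartheta}\le C\varepsilon e^{-3\lambda t/4}.$$

Since $U$ is a polynomial in $V,ZV,Z^2V$ without constant term, it follows that $\|U\|_{C^2}\le C\varepsilon e^{-3\lambda t/4}$. For small $\varepsilon_0$ this improves (17) by a factor of two. By continuity and Lemma 1(a), the solution is global. As $k>0$, it is future causally geodesically complete. This proves part 1.

**Step 3: asymptotics.** Estimate (10) now gives $\|U\|_s=O(e^{Kt})$ for every $s$. Interpolating as above, $\|V\|_{C^m}=O(e^{-3\lambda t/4})$ for every $m$.

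The rescaled frame $\tilde e_i=e^{Ht}e_i$ obeys $\partial_t\tilde e_i=-\kappa_{ij}\tilde e_j$, and $\kappa$ is integrable in time in every $C^m$. So this frame and its dual converge in every $C^m$. This proves part 2. Since $\omega$ is determined by the commutators of the $e_i$, it also shows that $e_i^\mu$ and $\omega$ are $O(e^{-Ht})$ in every $C^m$.

Let $V_1$ be $V$ with $e_i^\mu$ and $\omega$ omitted. The linear part of its equations in (16) involves only $V_1$, and its eigenvalues have real part at most $-\lambda_*$. Suppose $V_1=O(e^{-\mu t})$ in every $C^m$. Then $\mathcal N=O(e^{-2\min(\mu,H)t})$ in every $C^m$. Duhamel's formula improves $\mu$ to any number below $\min(2\mu,2H,\lambda_*)$.

Because $\lambda_*<2H$, finitely many such steps reach any $\mu<\lambda_*$. By (8), the deviation of the Riemann tensor from constant curvature is linear in $V_1$ up to terms $\simeq0$. This proves part 3. ∎

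**Corollary 1.** *Take any slice $t=t_0$ of any of the de Sitter solutions (13). All initial data sufficiently close to its data in $C^{N+6}$ give future causally geodesically complete solutions satisfying parts 2 and 3 of Theorem 1. In the closed slicing, these solutions are causally geodesically complete in both time directions.*

*Proof.* Choose $T$ such that the de Sitter solution has $\|U(T)\|_{C^N}<\varepsilon_0/2$. The value $U(t_0)$ involves at most four spatial derivatives of the data, so the two values of $U(t_0)$ are close in $\|\cdot\|_{N+2}$. By Lemma 1(c), the perturbed solution reaches $T$ with $\|U(T)\|_{C^N}<\varepsilon_0$. Now apply Theorem 1, whose proof works with any initial orthonormal frame. For the last statement, also reverse time. ∎

Left-invariant perturbations of the open slicing give the de Sitter part of the conjecture of [16].

The corollary also covers infinite-dimensional families of inhomogeneous solutions that are not Einstein metrics. For example, change only $\partial_t^3h$ in the de Sitter data, by a tensor $\psi$. Each term of (2) has at most four derivatives. So, by covariance, $E_{00}$ changes by a multiple of $\operatorname{tr}\psi$, and $E_{0i}$ by a combination of $D^j\psi_{ij}$ and $D_i\operatorname{tr}\psi$. Any small transverse trace-free $\psi$ therefore solves the constraints exactly.

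The conditions $m_0^2>0$ and $m_2^2>0$ are those of Barrow and Hervik [4, Section 3.1], in the present notation. If either squared mass is negative, they find a growing mode already in Bianchi $I$. Thus, apart from the case $m_2^2=0$, the homogeneous linear criterion is also the criterion for nonlinear stability without symmetry. In particular, the Higuchi bound $m_2^2\ge2H^2$ is not needed.

### 3.2 Asymptotically Riemann Flat Solutions

From now on $\Lambda=0$, so that $m_2^2=-1/\alpha$, and all solutions are of Bianchi type $VII_A$.

**Theorem 2.** *Let $\frac12<\ell\le1$, $t_0>0$ and $\delta=(2\ell-1)/4$. There are $\varepsilon_0,C>0$ such that all left-invariant data within distance $\varepsilon\le\varepsilon_0$ of the data of the wave (14) at $t_0$ have the following properties.*

1. *The solution exists for all $t\ge t_0$, is future causally geodesically complete, and satisfies $d(t)\le C\varepsilon$.*
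2. *There is a Lukash wave $(k^\infty,M^\infty)$ such that*
$$t|k-k^\infty|+t|M-M^\infty|\le C\varepsilon t^{-\delta}.$$
*Its parameter $\ell_\infty=\ell+O(\varepsilon)$ depends continuously on the data.*
3. *The curvature satisfies $|\mathrm{Riem}|=O(t^{-1/2-\ell_\infty})$. Unless the solution is Ricci flat, $t^{1/2+\ell_\infty}X(t)$ stays between two positive constants.*

The difficulty is that, by part 3, the sources $t^2R_{ij}$ in (12) are in general unbounded. They oscillate, however, and can be removed by a change of variable. We first separate the two massive fields, as in the linear theory [1], by setting

$$W=S-2\beta(\nabla^2r)^\circ .$$

Then define

$$\mathcal E=|\nabla_0W|^2+m_2^2|W|^2+\theta\langle W,\nabla_0W\rangle+\dot r^2+m_0^2r^2+\theta r\dot r,$$

$$P_{ij}=\frac{(\nabla_0W)_{ij}}{m_2^2}+\frac{\dot r\,\delta_{ij}}{6m_0^2}.$$

**Lemma 2.** *Fix $\ell\in(0,1]$. There are $T\ge1$ and $C$ such that, whenever $t\ge T$ and $d(t)\le1$,*

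$$|\mathrm{Riem}|\le C(t^{-2}+X),\qquad C^{-1}X^2\le\mathcal E\le CX^2, \tag{18}$$

$$|\dot{\mathcal E}+\theta\mathcal E|\le C(t^{-2}+X)\,\mathcal E, \tag{19}$$

$$|P|\le CX,\qquad |R_{ij}+(\nabla_0P)_{ij}|\le CX/t. \tag{20}$$

*Proof.* The hypothesis says that $k$, $M$ and $X$ are $O(1/t)$. By homogeneity and (8), $\mathrm{Riem}$ and $\nabla_0k$ are $O(t^{-2}+X)$. In particular, so is $\dot\theta$.

Equation (3) reads $\ddot r+\theta\dot r+m_0^2r=0$. The nonzero components of $\nabla^2r$ are $\ddot r$ and $-k_{ij}\dot r$. Hence $W-S$ and $\nabla_0(W-S)$ are $O(|r|+|\dot r|)$. Since $\theta$ is small for large $T$, this gives (18) and $|P|\le CX$.

Commuting derivatives and using the Bianchi identity,

$$\Box\nabla^2r=m_0^2\nabla^2r+\mathrm{Riem}*\nabla^2r+\nabla\mathrm{Ric}*\nabla r .$$

Here $|\nabla\mathrm{Ric}|\le CX$. By (5), $\gamma-2\beta m_0^2+2\beta m_2^2=0$. So (4) gives

$$\Box W-m_2^2W=O\big((t^{-2}+X)X\big).$$

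No linear coupling to $r$ remains, whatever the values of the two masses.

On a homogeneous tensor, each spatial covariant derivative acts by multiplication with connection coefficients of size $O(1/t)$. Thus $\Box W=-\nabla_0^2W-\theta\nabla_0W+O(t^{-2}|W|)$, and

$$\nabla_0^2W+\theta\nabla_0W+m_2^2W=\Phi,\qquad |\Phi|\le C(t^{-2}+X)X. \tag{21}$$

Since $\nabla_0e_0=0$, the derivative $\nabla_0$ preserves the Euclidean product. Differentiating $\mathcal E$ gives

$$\dot{\mathcal E}+\theta\mathcal E=\dot\theta\big(\langle W,\nabla_0W\rangle+r\dot r\big)+\langle\Phi,\,2\nabla_0W+\theta W\rangle ,$$

which proves (19).

Finally, $2\beta m_0^2=\frac13$ gives

$$R_{ij}=W_{ij}+\tfrac16r\delta_{ij}-2\beta\dot r\,k_{ij}.$$

Equation (21) and the equation for $r$ give $(\nabla_0P)_{ij}=-W_{ij}-\frac16r\delta_{ij}+O(X/t)$. Adding these proves (20). ∎

We note one more fact. Along a given solution, (3) and (4) can be read as a linear homogeneous system of ordinary differential equations for $(r,S)$. So $X$ either vanishes identically or never vanishes.

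*Proof of Theorem 2.* Take $T\ge t_0$ as in Lemma 2. By smooth dependence on the data, the solution exists on $[t_0,T]$ with $d\le C\varepsilon$. Let $\eta>0$ be small, and suppose that on $[T,T_1)$

$$d(t)\le\eta,\qquad X(t)\le t^{-1-\delta}. \tag{22}$$

We fix $\eta$ first and then take $\varepsilon_0$ small.

**Step 1: the massive fields.** We have $t\theta=1+2\ell+O(\eta)\ge2+3\delta$. By (22), the factor $t^{-2}+X$ in (19) is integrable. Hence $\mathcal E\le C\varepsilon^2t^{-2-3\delta}$, and so

$$tX\le C\varepsilon t^{-\delta}. \tag{23}$$

**Step 2: removing the oscillation.** Put $\tilde k=k+P$. By (8) and (20),

$$\nabla_0\tilde k+\theta k=-{}^3\mathrm{Ric}+O(X/t).$$

Replacing $k$ by $\tilde k$ in a term quadratic in $(k,M)$ costs $O(X/t)$. This includes the terms that come from the rotation of the frame. For the rest of the proof, let $q,p,\sigma,v$ be the components of $t\tilde k$ in (11). They satisfy (12) with the terms $t^2R_{ij}$ deleted and with errors $O(tX)$ added to each equation.

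Introduce $y=(w,Y,v,x,u)$, where

$$w=p-b,\qquad Y=\sigma-z,\qquad x=q-1,\qquad u=b-b^2-|z|^2 .$$

The waves (14) are given by $y=0$. By (20) and (22), $|y|+|b-\ell|\le C\eta$. Up to errors $O(tX+|v|^2)$, substitution gives

$$\begin{aligned}w'&=-(x+2p+2b)w,&\qquad Y'&=-(x+2p+2in)Y-2zw,\\ x'&=-(q+2p)x-2u-2w,&\qquad u'&=(b-2u)x+4n\operatorname{Im}(\bar zY),\\ v'&=(1-3p-\sigma)v .\end{aligned}$$

Therefore $y'=\mathsf L(\tau)y+O(\eta|y|+tX)$, where $\mathsf L$ is the linear system

$$\begin{aligned}w'&=-4\ell w,&\qquad Y'&=-(2\ell+2in)Y-2zw,\\ x'&=-(1+2\ell)x-2u-2w,&\qquad u'&=\ell x+4n\operatorname{Im}(\bar zY),\\ v'&=(1-3\ell-z)v .\end{aligned} \tag{24}$$

In (24), $n(\tau)$ and $z(\tau)$ are regarded as given bounded functions.

This system is block triangular, and its diagonal blocks decay as follows.

- The block of $w$ has rate $4\ell$.
- The block of $Y$ has rate $2\ell$, since $n$ is real.
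- The block of $(x,u)$ has characteristic polynomial $(s+1)(s+2\ell)$.
- The matrix $z$ has operator norm $|z|\le\frac12+O(\eta)$, so the block of $v$ has rate at least $3\ell-\frac32-O(\eta)\ge5\delta$.

All these rates exceed $2\delta$. Hence the propagator of (24) from $\tau_1$ to $\tau\ge\tau_1$ is bounded by $Ce^{-2\delta(\tau-\tau_1)}$, with $C$ independent of small $\eta$. For $\eta$ small enough, Duhamel's formula, (23) and Grönwall's inequality give

$$|y|\le C\varepsilon e^{-\delta\tau}. \tag{25}$$

**Step 3: the limit.** By (23) and (25), the last line of (12) becomes

$$b'=O(\varepsilon e^{-\delta\tau}),\qquad z'=2inz+O(\varepsilon e^{-\delta\tau}). \tag{26}$$

Thus $b$, $|z|$ and $n$ change by at most $C\varepsilon$. Together with (20), (23) and (25), this gives $d(t)\le C\varepsilon$. Both bounds in (22) are improved for small $\varepsilon_0$. They also bound $U$ on finite time intervals, so the solution is global. Since $\ell>\frac12$, we have $k>0$, and completeness follows. This proves part 1.

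By (26), $b$, $|z|$ and $n$ converge with error $O(\varepsilon e^{-\delta\tau})$. Call the limits of $b$ and $n$ respectively $\ell_\infty$ and $n_\infty$. Then

$$(ze^{-2in_\infty\tau})'=O(\varepsilon e^{-\delta\tau}),$$

so $ze^{-2in_\infty\tau}$ converges to some $z_\infty$ at the same rate. Since $u\to0$, we have $|z_\infty|^2=\ell_\infty(1-\ell_\infty)$. The convergence of $b$ is uniform in the data, so $\ell_\infty$ is continuous. With (25) and $t|P|\le C\varepsilon t^{-\delta}$, this proves part 2.

Finally, $\theta=(1+2\ell_\infty)/t+O(t^{-1-\delta})$. If $X$ does not vanish, (19) gives

$$\frac{d}{dt}\ln\big(t^{1+2\ell_\infty}\mathcal E\big)=O(t^{-1-\delta}).$$

So $t^{1+2\ell_\infty}\mathcal E$ has a finite positive limit. Part 3 follows from (18). ∎

**Corollary 2.** *Every Bianchi $VII_A$ solution with data near Milne data has $\mathrm{Riem}\to0$. However, each neighbourhood of the Milne data contains a nonempty open set of Bianchi $VII_A$ data for which the ratio of shear to expansion has a positive limit.*

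*Proof.* Apply Theorem 2 with $\ell=1$. By part 2, the ratio $|k-\frac13\theta h|/\theta$ converges, and its limit is zero only if $\ell_\infty=1$. The set of data with $\ell_\infty<1$ is open by continuity. It contains the waves (14) with small $z_0\ne0$ and $\ell$ near 1. ∎

The first statement is the flat-space part of the conjecture of [16].

### 3.3 Instability

**Theorem 3.** *Let $0<\ell<\frac12$. There is $\eta>0$ such that any solution with $d(t)\le\eta$ for all large $t$ is Ricci flat. Solutions that are not Ricci flat exist with data arbitrarily close to those of the wave (14). Hence the wave is unstable with respect to the distance (15).*

*Proof.* Suppose that $d\le\eta\le1$ for large $t$ and that $X$ does not vanish. Then $X\le\eta/t$ and $t\theta\le1+2\ell+C\eta$. By (19),

$$\frac{d}{dt}\ln(t^2\mathcal E)\ge\frac{1-2\ell-C\eta}{t}-\frac C{t^2}.$$

If $C\eta<1-2\ell$, then $t^2\mathcal E\to\infty$. By (18), this contradicts $tX\le\eta$.

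For the second statement, keep $h,\partial_th,\partial_t^2h$ at their Lukash values at $t_0$. The four constraints are then affine equations for the six components of $\partial_t^3h$, and the Lukash value solves them. Their solutions form an affine space of dimension at least two. A change $\psi\ne0$ in $\partial_t^3h$ changes $\nabla_0R_{ij}$ by $\frac12\psi_{ij}$. So every other point of this space has $X(t_0)\neq0$. ∎

## 4 Conclusions

The ghost of quadratic gravity does not destabilise de Sitter space classically. When both squared masses are positive, all sufficiently small perturbations of the data give future complete solutions whose curvature approaches that of de Sitter space exponentially. No symmetry is needed, and the sign of the ghost's energy plays no role in the proof.

For $\Lambda=0$ and Bianchi type $VII_A$, the squared amplitude of the massive fields decays like the inverse volume, as the density of dust does. It therefore decays faster than $t^{-2}$ when $\ell>\frac12$ and more slowly when $\ell<\frac12$, which is the origin of the threshold. Near Milne space, the weak isotropisation proposed in [16] always occurs. Corollary 2 shows that it cannot be strengthened to decay of the shear relative to the expansion.

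The neighbourhoods in the theorems are not explicit, so we do not claim that they contain the particular data integrated in [16]. The singular solution found there is not addressed, and neither is slow-roll inflation, the setting of [11]. The borderline cases $m_2^2=0$ and $\ell=\frac12$ remain open, as does the stability of Milne space against inhomogeneous perturbations in this theory.
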